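\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\low}[1]{\|#1\|_{\mathrm{lo}}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The sharp $L^2$ threshold near the Poiseuille flow]{The sharp $L^2$ threshold exponent for the Poiseuille flow, and enhanced dissipation beyond it}
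\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 2d Navier--Stokes equations on $\T\times\R$ near the Poiseuille flow, measuring the vorticity perturbation in $L^2$ only. We first show that if the perturbation has size $\eps\le1$, then its $x$-dependent part decays exponentially on the time scale $\nu^{-1/2}+\eps\nu^{-1}$. Thus the linear time scale persists up to size $\nu^{1/2}$, and dissipation is enhanced as soon as $\eps\ll1$, however small the viscosity $\nu$ is.

We then determine the threshold exponent for the stronger property that the $x$-dependent part decays at the linear rate relative to its own initial size. This property holds for perturbations of size $\nu^{1/2}|\log\nu|^{-C}$ and fails at sizes much larger than $\nu^{1/2}$. The best exponents known before on this domain were $2/3$ in $L^2$ and $5/8$ for more regular data. The proofs are not perturbative. They use the total vorticity as a vertical coordinate, together with a stochastic Lagrangian form of the conservation of impulse.
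\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The vorticity $\Omega=\de_xU_2-\de_yU_1$ of a viscous incompressible fluid on $\T\times\R$, $\T=\R/2\pi\Z$, obeys
\begin{equation}\label{eq:NS}
\de_t\Omega+U\cdot\nabla\Omega=\nu\Delta\Omega,\qquad \nabla\cdot U=0 .
\end{equation}
The Poiseuille flow $(y^2,0)$ is a steady solution for every $\nu>0$. With $U=(y^2,0)+u$ and $\Omega=-2y+\omega$, its perturbations solve
\begin{equation}\label{eq:pert}
\de_t\omega+y^2\de_x\omega-2\de_x\psi-\nu\Delta\omega=-u\cdot\nabla\omega,\qquad u=(-\de_y\psi,\de_x\psi),\quad\Delta\psi=\omega,\quad\omega(0)=\omega^{in}.
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm, $f_s$ for the average of $f$ in $x$, and $\tilde f=f-f_s$. The average of $u_1$ is called $u_s$. It is determined by $\omega$ up to a function of time, whose choice amounts to a translation in $x$ and does not affect the norms of $\omega$. Throughout, the data are smooth and rapidly decaying in $y$, so that there is a global solution with the same properties. Our stability estimates involve only $L^2$ norms and pass to rougher data by approximation.

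Since $\int u_2\,\omega=0$, every solution satisfies $\frac{\mathrm d}{\mathrm dt}\|\omega\|^2=-2\nu\|\nabla\omega\|^2$. In particular $\|\omega_s(t)\|\le\|\omega(t)\|\le\|\omega^{in}\|$, and the stability problem is about the behavior of $\tilde\omega$. For the linearized equation, $\tilde\omega$ decays at the rate $\nu^{1/2}$ \cite{CEW,DZ}, far above the rate $\nu$ of the heat equation. We ask two questions about the nonlinear equation. Section \ref{sec:ED} studies how fast a perturbation of a given size relaxes to a shear flow. Section \ref{sec:thr} studies up to which size the linear estimate itself survives.

\subsection{Enhanced dissipation at all small amplitudes}
Our first result imposes no relation between the size of the data and the viscosity.

\begin{theorem}\label{thm:A}
There are universal constants $c_0,C_0>0$ such that, if $0<\nu\le1$ and $\|\omega^{in}\|\le1$, then
\begin{equation}\label{eq:A}
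\|\tilde\omega(t)\|\le C_0\exp\Big(-\frac{c_0\,\nu\, t}{\nu^{1/2}+\|\omega^{in}\|}\Big)\|\omega^{in}\|\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

Data of size $O(\nu^{1/2})$ therefore relax at the linear rate, with no logarithmic loss and no small constant. Data of size $\nu^\gamma$ with $0<\gamma<1/2$ relax at the enhanced rate $\nu^{1-\gamma}$.

The problem was first treated by Coti Zelati, Elgindi and Widmayer \cite{CEW}. They obtained the rate $\nu^{1/2}|\log\nu|^{-1}$ for data of size $\nu^{3/4+}$ in the norm $\|\omega\|_X+\|yu_s\|$, where $\|\omega\|_X^2=\|\omega\|^2+\|y\omega\|^2$. Del Zotto \cite{DZ} reached the rate $\nu^{1/2}$ for data of size $\nu^{2/3}|\log\nu|^{-1/2}$ in $L^2$, and Liang, Zhai and Zhai \cite{LZZ} removed this logarithm in a stronger norm. The best exponent on $\T\times\R$ so far is due to Zhang \cite{Zh}. It is $5/8$, for vorticity in $H^1_xL^2_y$ and a mean flow that is small in a high Sobolev norm. In a channel with Navier slip, the exponents $3/4$, $2/3$ and $5/8$ appear in \cite{DL1,DL2,Ch}. Very recently the exponent $1/3$ was reached there for smoother perturbations \cite{Channel}, as it had been for the Kolmogorov flow \cite{CJWZ}. All these results require the data to be smaller than a fixed power of $\nu$. Near the Couette flow, data of size independent of $\nu$ were treated in Gevrey classes in \cite{BMV}.

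The exponent $2/3$ is a natural limit for perturbative arguments in $L^2$, because a vortex of radius $\nu^{1/3}$ and norm much larger than $\nu^{2/3}$ at $y=0$ is strongly nonlinear. We make no attempt to follow such structures. Let $\ell^2\approx\nu^{1/2}+\|\omega^{in}\|$. Frequencies above $1/\ell$ are controlled by the dissipation of an Arnold-type functional (Section \ref{ssec:arnold}). The linear \emph{inviscid} equation bounds the time average of the lower frequencies by that of the higher ones (Section \ref{ssec:lin}). It tolerates a large forcing, provided the forcing is an $x$-derivative. Taking $\Omega$ as vertical coordinate puts the whole transport nonlinearity in this form (Section \ref{ssec:coord}).

\subsection{The sharp transition threshold}
The estimates in \cite{CEW,DZ} have $\tilde\omega^{in}$ on the right-hand side, where \eqref{eq:A} has $\omega^{in}$. They thus also assert that the shear part of the perturbation cannot amplify the remaining part. Our second result identifies the threshold exponent for this property.

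\begin{theorem}\label{thm:B}
There are universal constants $\nu_0,c_0,c_1,t_0,C_0,C_1,K_0>0$ such that the following holds for $0<\nu\le\nu_0$.
\begin{enumerate}
\item[(a)] If $\|\omega^{in}\|\le\nu^{1/2}|\log\nu|^{-C_1}$, then
\begin{equation}\label{eq:B}
\|\tilde\omega(t)\|\le C_0\,\e^{-c_0\nu^{1/2}t}\|\tilde\omega^{in}\|\qquad\text{for all }t\ge0 .
\end{equation}
\item[(b)] If $K_0\le K\le\nu^{-1/4}$, there is $\omega^{in}\in C_c^\infty$ such that
\[
\|\omega^{in}\|_X+\|yu_s^{in}\|\le K\nu^{1/2}\qquad\text{and}\qquad\|\tilde\omega(t_0)\|\ge c_1K\|\tilde\omega^{in}\|_X>0 .
\]
\end{enumerate}
\end{theorem}

So \eqref{eq:B} holds with uniform constants for data of size $\nu^\gamma$ when $\gamma>1/2$, and fails when $\gamma<1/2$. The exponent reflects a symmetry. For a positive integer $n$, the function $n^{-1}\omega(t/n,nx,ny)$ solves \eqref{eq:pert} with viscosity $\nu/n^3$, and the ratio $\|\omega\|/\nu^{1/2}$ is unchanged.

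For the Couette flow, stability at size $\nu^{1/2}$ in $H_x^{\log}L^2_y$ was proved by Masmoudi and Zhao \cite{MZ}, and optimality of the exponent by Li, Masmoudi and Zhao \cite{LMZ}. Part (b) follows \cite{LMZ} in linearizing around a well-chosen nearby shear flow, although the growth we need is more elementary. As in \cite{BVW,Zh,Ch}, we compare the solution with the heat evolution of its initial average.

The difficulty in (a) lies in the times $t\lesssim\nu^{-1/3}$, when the averaged vorticity need not be monotone. A Lagrangian identity (Section \ref{ssec:setup}) reduces matters to showing that the vertical displacement of particles does not concentrate on thin horizontal strips. We prove this by constructing an approximate antiderivative of $u_2$ along trajectories (Sections \ref{ssec:kernel} and \ref{ssec:corr}). Its nonlinear errors are controlled only in $L^1$. This suffices, because a displacement larger than the width of the strip does no further harm.

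\begin{remark}
We do not know whether the logarithm in Theorem \ref{thm:B}(a) can be removed, nor whether the rate in \eqref{eq:A} is optimal for $\|\omega^{in}\|\gg\nu^{1/2}$. The growth in (b) is transient, as Theorem \ref{thm:A} shows, and it does not exclude a larger threshold in smoother spaces. As in \cite{DZ}, we neither assume nor estimate a bound on $\|y\omega\|$.
\end{remark}

\section{Enhanced dissipation at all small amplitudes}\label{sec:ED}
In this section we prove Theorem \ref{thm:A}, after rescaling it to a torus of arbitrary length.

\subsection*{Notation conventions for Section \ref{sec:ED}}
The domain is $\T_L\times\R$ with $\T_L=\R/L\Z$. Norms are taken over this domain, even for functions of $y$ alone, unless a variable is indicated. Implicit constants are universal. We write $g=L^{-1/2}\sum_kg_k\e^{ikx}$ with $k\in\frac{2\pi}L\Z$, and $\hat g(\eta)=\int g\,\e^{-i\eta y}\dd y$. The uncentered Hardy--Littlewood maximal operator is $\cM$. Given a profile $\theta(y)$, we set
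\begin{equation}\label{eq:w}
\bar\omega=\e^{\nu t\de_y^2}\theta,\qquad w=\omega-\bar\omega .
\end{equation}
Then $\tilde w=\tilde\omega$ and $\int u_2w=0$.

\subsection{The main result}

\begin{theorem}\label{thm:norm}
There are $\sigma\in(0,\frac1{2\pi})$ and $c>0$ with the following property. If $\omega$ solves \eqref{eq:pert} on $\T_L\times\R$ and
\[
\sigma\le L\le\sigma/\nu,\qquad\|\theta\|_{H^4}+\|\omega^{in}-\theta\|\le\sigma,
\]
then $\|\tilde\omega(t)\|\lesssim\e^{-c\nu t}\|\omega^{in}-\theta\|$ for all $t\ge0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $\omega$ solves \eqref{eq:pert} on $\T\times\R$, then
\begin{equation}\label{eq:scale}
\omega_\ell(t,x,y)=\ell^{-1}\omega(t/\ell,\ell x,\ell y)
\end{equation}
solves it with $L=2\pi/\ell$ and viscosity $\nu_\ell=\nu/\ell^3$, and $\|\omega_\ell(0)\|=\ell^{-2}\|\omega^{in}\|$. Take $\ell^2=(\nu^{1/2}+\|\omega^{in}\|)/\sigma$. Then $\|\omega_\ell(0)\|\le\sigma$, $L\ge\sigma$ and $\nu_\ell L\le2\pi\sigma^2\le\sigma$. Theorem \ref{thm:norm} with $\theta=0$ gives the rate $c\nu_\ell\ell=c\nu/\ell^2$ in the original time.
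\end{proof}

\subsection{A preliminary energy estimate}\label{ssec:arnold}
We use a time-dependent version of Arnold's impulse--Casimir functional \cite{Ar}, also known as the finite-amplitude pseudomomentum \cite{MS}. No smallness of $w$ is needed.

\begin{lemma}\label{lem:arnold}
Suppose that $\|\bar\omega'(t)\|_\infty\le1$ for $t\ge t_1$ and that $\nu\int_{t_1}^\infty(\|\bar\omega''\|_\infty^2+\|\bar\omega'''\|_\infty)\dd t\le1$. Then
\[
\sup_{t\ge t_1}\|w(t)\|^2+\nu\int_{t_1}^\infty\|\nabla w\|^2\dd t\lesssim\|w(t_1)\|^2 .
\]
\end{lemma}

\begin{proof}
The function $\bar\Omega=-2y+\bar\omega$ satisfies $1\le-\bar\Omega'\le3$. Let $\bar\Omega^{-1}$ be its inverse in $y$ and put $Z=\bar\Omega^{-1}(t,\Omega)$, so that $|y-Z|\le|w|$. Define
\[
a=\int_{\bar\Omega(t,y)}^{\Omega}\big(y-\bar\Omega^{-1}(t,s)\big)\dd s,\qquad\text{for which}\qquad\tfrac16w^2\le a\le\tfrac12w^2 .
\]
Since $\de_t\bar\Omega=\nu\bar\Omega''$, the chain rule gives
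\[
(\de_t+U\cdot\nabla)a=u_2w+\nu(y-Z)\Delta w+\nu\big[\bar\omega'(Z)-\bar\omega'(y)-(Z-y)\bar\omega''(y)\big].
\]
The first term has zero integral, and the bracket is at most $\|\bar\omega'''\|_\infty w^2$. For the second term we integrate by parts and use
\[
|\bar\Omega'(Z)|\,\nabla(y-Z)=\nabla w+\big(0,\bar\omega'(y)-\bar\omega'(Z)\big).
\]
We obtain $\frac{\mathrm d}{\mathrm dt}\int a+\frac\nu4\|\nabla w\|^2\lesssim\nu(\|\bar\omega''\|_\infty^2+\|\bar\omega'''\|_\infty)\int a$, and Gronwall's lemma concludes.
\end{proof}

\subsection{Low frequencies in the linear inviscid problem}\label{ssec:lin}
In Fourier variables, $y^2-2\Delta^{-1}$ is the Schr\"odinger operator
\[
H_k=-\de_\eta^2+V,\qquad V=\frac2{k^2+\eta^2}.
\]
This form is also the starting point of \cite{Zh}. We need a local estimate in the spirit of Kato smoothing \cite{Ka}. Let $I=(-2,2)$ and $0<|k|\le1$, so that $V\ge2/5$ on $I$.

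\begin{lemma}\label{lem:ode}
Let $c\in\R$. Let $f\in H^1(\R)$ and $A,F\in L^2(\R)$ be supported in $I$, and suppose that $(H_k-c)f=A'+V^{1/2}F$. Then $\|f\|_\infty\lesssim\|A\|_{L^2}+\|F\|_{L^2}$.
\end{lemma}

\begin{proof}
We may assume $\|A\|_{L^2}+\|F\|_{L^2}\le1$. Put $p=f'+A$, so that $p'=(V-c)f-V^{1/2}F$. If $V\ge2c$ on an interval $[-b,b]$, integrating $(p\bar f)'$ over it gives
\begin{equation}\label{eq:ell}
\int_{-b}^b\big(|f'|^2+V|f|^2\big)\lesssim1+|pf|(b)+|pf|(-b).
\end{equation}
For $c\le1/5$ we take $b=2$ and are done.

For $c>1/5$, let $b\ge0$ be minimal with $V(b)\le2c$. Then $b\le c^{-1/2}$. On $|\eta|\ge b$ the function $\mathcal E=(|p|^2+c|f|^2)^{1/2}$ satisfies
\[
|\mathcal E'|\le c^{-1/2}V\mathcal E+(2c)^{1/2}(|A|+|F|).
\]
Moreover $\int_b^\infty V\le\int_0^\infty\min(2c,2\eta^{-2})\dd\eta=4c^{1/2}$. Integrating inwards from $\pm\infty$, we get $|f|\lesssim1$ and $|p|\lesssim c^{1/2}$ for $|\eta|\ge b$. If $b>0$, then \eqref{eq:ell} gives $\int_{-b}^b|f'|\lesssim b^{1/2}c^{1/4}\le1$, which bounds $f$ on $[-b,b]$ as well.
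\end{proof}

\begin{lemma}\label{lem:lin}
Suppose that $f\in C([0,T];L^2(I))$ solves
\begin{equation}\label{eq:lin}
\de_tf+ikH_kf=ik\big(\de_\eta A+V^{1/2}F\big)+G\qquad\text{on }(0,T)\times I .
\end{equation}
Set
\[
D=\|f\|_{L^\infty_tL^2(I)}+\|G\|_{L^1_tL^2(I)},\qquad E=\|A\|_{L^2_tL^2(I)}+\|F\|_{L^2_tL^2(I)}+\|f\|_{L^2_tL^2(1<|\eta|<2)}.
\]
Then
\[
\|f\|_{L^2_tL^2(-1,1)}\lesssim|k|^{-1/2}D+E,\qquad
\Big\|\int_{-1}^1\frac{|f|\dd\eta}{|k|+|\eta|}\Big\|_{L^2_t}\lesssim|k|^{-1}D+E\log\frac2{|k|}.
\]
\end{lemma}

\begin{proof}
Extend all functions by zero. Then \eqref{eq:lin} holds on $\R\times I$ with $G$ replaced by the $L^2(\R)$-valued measure $\mu=G\dd t+f(0)\delta_0-f(T)\delta_T$. Let
\[
f^{(1)}(t)=\int_{s\le t}\e^{-(t-s)(|k|+ikH_k)}\dd\mu(s),\qquad f^{(2)}=f-f^{(1)} .
\]
Since $H_k$ is self-adjoint, $\|f^{(1)}\|_{L^2_{t,\eta}}\lesssim|k|^{-1/2}D$. The function $f^{(2)}$ solves \eqref{eq:lin} on $\R\times I$ with $|k|f^{(1)}$ in place of $G$. If $\chi\in C_c^\infty(I)$ equals $1$ on $[-1,1]$, then
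\[
\big((ik)^{-1}\de_t+H_k\big)(\chi f^{(2)})=\de_\eta\big(\chi A-2\chi'f^{(2)}\big)+\chi V^{1/2}F-\chi'A+\chi''f^{(2)}-i\operatorname{sgn}(k)\chi f^{(1)} .
\]
Take the Fourier transform in time and apply Lemma \ref{lem:ode} at each frequency, recalling that $V\ge2/5$. By Plancherel's theorem,
\[
\sup_{|\eta|\le1}\|f^{(2)}(\cdot,\eta)\|_{L^2_t}\lesssim|k|^{-1/2}D+E .
\]
The first claim follows. For the second, use the Cauchy--Schwarz inequality in $\eta$ for $f^{(1)}$ and Minkowski's inequality for $f^{(2)}$.
\end{proof}

\subsection{The vorticity as a coordinate}\label{ssec:coord}
Lemma \ref{lem:lin} cannot be usefully applied to $\hat w$, because $\de_y(u_2\omega)$ is not an $x$-derivative. We replace $w$ by the displacement of the level sets of $\Omega$. Coordinates based on a transported quantity are classical in geophysical fluid dynamics, see for instance \cite{Na}. Put
\[
Y=-\tfrac12\Omega=y-\tfrac12\omega,\qquad\bar Y=y-\tfrac12\bar\omega,\qquad
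\I[\varphi](t,x,\eta)=\int_\R\int_{\bar Y}^{Y}\varphi\,\e^{-i\eta z}\dd z\dd y,
\]
where $\varphi$ may depend on $(t,x,y,z)$. Our new unknown and its deviation from $-\frac12\hat w$ are
\[
f=\I[1],\qquad r=f+\tfrac12\hat w .
\]
We choose the frame in which $u_s(t,0)=0$, and write $\low g^2=\sum_{0<|k|\le1}\|g_k\|_{L^2(I)}^2$.

\begin{lemma}\label{lem:struct}
Let $L\ge2\pi$ and $\|\theta\|_{H^4}+\sup_t\|w(t)\|\lesssim\sigma$, with $\sigma$ small. Then each $f_k$ with $0<|k|\le1$ solves \eqref{eq:lin} with forcing terms $A_k,F_k,G_k$, and at every time
\begin{gather*}
\low f\lesssim\|w\|,\qquad\low G\lesssim\nu\big(\|w\|_{H^1}+\|\nabla w\|^2\big),\\
\low{r/\eta}+\low A+\low F\lesssim\sigma\big(\|w\|_{H^1}+\|\tilde u_1\|_\infty\big).
\end{gather*}
\end{lemma}

\begin{proof}
\emph{The equation.} As $Y$ solves \eqref{eq:NS}, the function $q=\int_{\bar Y}^Y\e^{-i\eta z}\dd z$ satisfies
\[
\de_tq+\nabla\cdot(Uq)=\nu\e^{-i\eta Y}\Delta Y-\e^{-i\eta\bar Y}\big(\nu\bar Y''+\bar Y'\de_x\tilde\psi\big).
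\]
Integrating in $y$, with an integration by parts in the last term, we get
\begin{equation}\label{eq:f}
\de_tf+\de_x\big(\I[y^2+u_1]+\hat{\tilde\psi}+Q\big)=G,
\end{equation}
where
\[
Q=\int\tilde u_1\int_y^{\bar Y}\e^{-i\eta z}\dd z\dd y,\qquad G=\nu\int\big(\e^{-i\eta Y}\Delta Y-\e^{-i\eta\bar Y}\bar Y''\big)\dd y .
\]
Let $s=z-y$ and $\beta=u_s/(1-iy)$. Under $\I$, multiplication by $z$ acts as $i\de_\eta$. Hence
\[
\I[y^2]=-\de_\eta^2f-2i\de_\eta\I[s]+\I[s^2],\qquad\I[u_s]=\de_\eta\I[\beta]+\I[\beta+is\beta].
\]
Also $\hat\psi_k=V(f_k-r_k)$. Thus \eqref{eq:f} is \eqref{eq:lin} with
\[
A=2i\I[s]-\I[\beta],\qquad F_k=V^{1/2}r_k-V^{-1/2}\big(Q+\I[s^2+\tilde u_1+\beta+is\beta]\big)_k .
\]

\emph{Bounds for $\I$.} Fix $(t,x)$ and suppose that $|\varphi|\le\varphi^*(y)$ on the domain of integration. We claim that
\begin{equation}\label{eq:I}
\|\I[\varphi]\|_{L^2(I)}\lesssim\|\varphi^*w\|_{L^2_y},\qquad\|\I[\varphi]\|_{L^2(I)}\lesssim\int\varphi^*\min\big(|w|,|w|^{1/2}\big)\dd y .
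\end{equation}
By duality it suffices to bound $\int\varphi^*\big|\int_{\bar Y}^Y|g|\dd z\big|\dd y$ for $\|g\|_{L^2(\R)}=1$ and $\operatorname{supp}\hat g\subset\bar I$. Since $\|g\|_\infty\lesssim1$, the inner integral is $\lesssim\min(|w|,|w|^{1/2})$. Since $|\bar Y-y|\le1$, it is also at most $|w|\,\cM g^*(y)$, where $g^*(y)=\sup_{|z-y|\le1}|g(z)|$ satisfies $\|g^*\|_{L^2(\R)}\lesssim\|g\|_{H^1(\R)}\lesssim1$. This proves \eqref{eq:I}. The same argument gives $\|Q\|_{L^2(I)}\lesssim\|\bar\omega\tilde u_1\|_{L^2_y}$.

\emph{The inviscid terms.} We have $|u_s|\le|y|^{1/2}\|\omega_s\|_{L^2_y}$, so $|\beta|\lesssim\sigma$. The first bound in \eqref{eq:I} and the bound on $Q$ now give the required estimates for $f$, $\I[\beta]$, $\I[\tilde u_1]$ and $Q$.

Next, $|s|\le|\bar\omega|+|w|$ and $r=\iint_{\bar Y}^Y(\e^{-i\eta z}-\e^{-i\eta y})\dd z\dd y$. So the $L^2(I)$ norms of $r/\eta$, $\I[s]$, $\I[s\beta]$ and $\I[s^2]$ are bounded by a constant times
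\[
\int\big(|\bar\omega||w|+w^2+|w|^{5/2}\big)\dd y .
\]
This function of $x$ has $L^2_x$ norm $\lesssim\sigma\|w\|_{H^1}$. For the first two terms this follows from $\|w\|_{L^\infty_xL^2_y}^2\lesssim\|w\|\|w\|_{H^1}$. For the third, use $\int|w|^{5/2}\dd y\lesssim\|w\|_{L^2_y}^{9/4}\|\de_yw\|_{L^2_y}^{1/4}$ to get
\[
\Big\|\int|w|^{5/2}\dd y\Big\|_{L^2_x}^2\lesssim\|w\|_{L^\infty_xL^2_y}^3\|w\|^{3/2}\|\de_yw\|^{1/2}\lesssim\|w\|^3\|w\|_{H^1}^2 .
\]
As $V^{1/2}\le\sqrt2/|\eta|$ and $V^{-1/2}\lesssim1$, the bounds on $r$, $A$ and $F$ follow.

\emph{The viscous term.} Integrating by parts,
\[
\frac G\nu=\int\big(\e^{-i\eta Y}-\e^{-i\eta\bar Y}\big)\bar Y''\dd y-\frac12\de_x\int\e^{-i\eta Y}\de_xw\dd y-\frac{i\eta}2\int\e^{-i\eta Y}\nabla Y\cdot\nabla w\dd y .
\]
Note that $\low{\de_xg}\le\low g\lesssim\|g\|_{L^1_xL^\infty(I)}$. The first integral is $O(\|w\|)$ in the last norm. In the other two integrals, replacing $Y$ by $y$ costs $O(\|\omega\|_{H^1}\|\nabla w\|)$ in the same norm, and $\|\omega\|_{H^1}\lesssim1+\|\nabla w\|$. What remains are Fourier transforms of $\de_xw$ and $\de_yw$, to which Plancherel's theorem applies.
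\end{proof}

\subsection{Proof of Theorem \ref{thm:norm}}
Let $P$ be the orthogonal projection onto the frequencies $k=0$, $|\eta|\le1$. Suppose that $\delta=\|w(0)\|$ and $\|\theta\|_{H^4}$ are bounded by a fixed universal multiple of $\sigma$. We claim that, for a large universal $M$ and small $\sigma$, there is a time $t_1$ with
\begin{equation}\label{eq:step}
M/\nu\le t_1\le T:=2M/\nu,\qquad\|(1-P)w(t_1)\|\le\delta/2 .
\end{equation}

Since $L\ge\sigma$, we have $\|\de_y^j\bar\omega\|_\infty\lesssim\sigma^{1/2}(1+\nu t)^{-j/2-1/4}$ for $j\le3$. Write $\|\cdot\|_T$ for the norm of $L^2(0,T;L^2)$. Lemma \ref{lem:arnold} gives
\begin{equation}\label{eq:apriori}
\sup_t\|w(t)\|+\nu^{1/2}\|\nabla w\|_T\lesssim\delta .
\end{equation}
We next show that
\begin{equation}\label{eq:obs}
\|\tilde w\|_T\lesssim L^{1/2}M\delta+\|\nabla w\|_T+\sigma\|w\|_T .
\end{equation}
For $L<2\pi$ this is Poincar\'e's inequality. For $L\ge2\pi$, let $D_k,E_k$ be the quantities of Lemma \ref{lem:lin} for $f_k$. By Lemma \ref{lem:struct}, \eqref{eq:apriori} and $f=r-\frac12\hat w$,
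\[
\Big(\sum_{0<|k|\le1}D_k^2\Big)^{1/2}\lesssim M\delta,\qquad
\Big(\sum_{0<|k|\le1}E_k^2\Big)^{1/2}\lesssim\mathcal R:=\|\nabla w\|_T+\sigma\|w\|_T+\sigma\|\tilde u_1\|_{L^2_tL^\infty}.
\]
By the Cauchy--Schwarz inequality, the frequencies with $\max(|k|,|\eta|)>1$ contribute $O(\|\nabla w\|)$ to both $\|\tilde w\|$ and $\|\tilde u_1\|_\infty$. The remaining frequencies contribute to $\|\tilde u_1\|_\infty$ at most a constant times
\[
\low{r/\eta}+L^{-1/2}\sum_{0<|k|\le1}\int_{-1}^1\frac{|f_k|\dd\eta}{|k|+|\eta|}.
\]
Over $0<|k|\le1$ we have $|k|^{-1}\le L$, $\sum|k|^{-2}\lesssim L^2$ and $\sum\log^2(2/|k|)\lesssim L$. Lemma \ref{lem:lin} therefore yields
\[
\|\tilde w\|_T+\|\tilde u_1\|_{L^2_tL^\infty}\lesssim L^{1/2}M\delta+\mathcal R .
\]
Absorbing the last term of $\mathcal R$ gives \eqref{eq:obs}.

Now $\|(1-P)w\|^2\le\|\tilde w\|^2+\|\nabla w\|^2$ and $\nu L\le\sigma$. So \eqref{eq:apriori} and \eqref{eq:obs} imply
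\[
\frac1T\int_0^T\|(1-P)w\|^2\dd t\lesssim\big(\sigma M+M^{-1}+\sigma^2\big)\delta^2 .
\]
Choosing first $M$ large and then $\sigma$ small proves \eqref{eq:step}.

At time $t_1$ we restart with the profile $\bar\omega(t_1)+Pw(t_1)$. The new value of $\delta$ is at most half the old one. The $H^4$ norm of the profile has increased by at most $C\delta$, where $C$ depends only on the constant in Lemma \ref{lem:arnold}. The profiles thus stay below $(1+2C)\sigma$ in $H^4$, and the step can be repeated indefinitely. Together with \eqref{eq:apriori} for the intermediate times, this gives $\|\tilde\omega(t)\|\lesssim2^{-\nu t/(2M)}\|\omega^{in}-\theta\|$. \qed

\section{The sharp transition threshold}\label{sec:thr}
We return to $\T\times\R$ and prove Theorem \ref{thm:B}. From now on $\bar\omega=\e^{\nu t\de_y^2}\omega_s^{in}$, so that $w=\omega-\bar\omega$ starts from $\tilde\omega^{in}$. Lemma \ref{lem:arnold} will apply from the time $T_*=\nu^{-1/3}|\log\nu|^{-1}$ onwards. Our main task is to control $w$ until then.

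\subsection*{Notation conventions for Section \ref{sec:thr}}
We take $\nu$ small and write $\Lambda=|\log\nu|$ and $\eps=\|\omega^{in}\|$. Except in Section \ref{ssec:opt}, we assume $\eps\le\nu^{1/2}$. The symbol $a\lessapprox b$ means $a\le\Lambda^Cb$ with a universal $C$. Points are written $p=(x,y)$, and $|x|$ is the distance to $0$ in $\T$. For kernels $m(x,z)$ we put
\[
(m\star g)(x)=\iint m(x-x',z)\,g(x',z)\dd x'\dd z,\qquad\text{so that}\qquad\|m\star g\|_{L^2_x}\le\|m\|_{L^1_xL^2_z}\|g\| .
\]

\subsection{Basic setup}\label{ssec:setup}
The key estimate concerns one dyadic time interval.

\begin{proposition}\label{prop:dyadic}
There is a universal $C_2>0$ such that, if $1\le T\le T_*$ and $\tau:=\Lambda^{C_2}\eps\nu^{-1/2}\le\Lambda^{-1}$, then
\[
\sup_{T\le t\le2T}\|w(t)\|\le(1+C\tau)\|w(T)\| .
\]
\end{proposition}

Until this is proved we fix $T$ and shift time so that the interval becomes $[0,T]$. Let $\theta$ and $w_0$ be the values of $\bar\omega$ and $w$ at its left endpoint. The two relevant lengths are $h=1/T$ and $\rho=(\nu T)^{1/2}$. Since $\nu T^3\le\Lambda^{-3}$,
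\begin{equation}\label{eq:par}
\rho\le\Lambda^{-3/2}h,\qquad\eps\le h^{3/2},\qquad\|\de_y^j\theta\|\lesssim\eps\rho^{-j}\quad(j\le2),\qquad\|\theta\|_\infty\le h .
\end{equation}

We use the stochastic Lagrangian representation of \eqref{eq:NS}, in the form of Constantin and Iyer \cite{CI}. Let $B_t$ be $\sqrt{2\nu}$ times a planar Brownian motion, and put $U^B(t,p)=U(t,p+B_t)$. For each path, $U^B$ generates an area-preserving flow $\Phi_t$, which is globally defined because $U_2$ is bounded. Write its second component as $y+\xi_t(p)$, and let
\[
\Omega^B(t)=\Omega(0)\circ\Phi_t^{-1},\qquad w^B=\Omega^B+2y-\theta(y),\qquad\cN^2=\sup_{0\le t\le T}\E\|w^B(t)\|^2 .
\]
The Feynman--Kac formula reads $\Omega(t,p)=\E\,\Omega^B(t,p-B_t)$. Therefore
\begin{equation}\label{eq:rep}
w(t,p)=\E\,w^B(t,p-B_t),\qquad w^B\circ\Phi_t=w_0+2\xi_t-\big[\theta(y+\xi_t)-\theta(y)\big].
\end{equation}
In particular $\|w(t)\|\le\cN$. From $\de_t\xi_t=U_2^B\circ\Phi_t$ and $\|u_2\|\le\|\tilde\omega\|$ we get the crude bounds
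\begin{equation}\label{eq:crude}
\|\xi_t\|\le T\min(\eps,\cN),\qquad\cN^2\lesssim T^2\eps^2\le h .
\end{equation}
Moreover $0=\int u_2w=\E\int\de_t\xi_t\;w^B\circ\Phi_t\dd p$. Inserting \eqref{eq:rep} and integrating in time, we obtain the conservation of impulse in the form
\begin{equation}\label{eq:imp}
\E\|w_0+2\xi_t\|^2=\|w_0\|^2+4\,\E\int\!\!\int_0^{\xi_t}\big[\theta(y+s)-\theta(y)\big]\dd s\dd p .
\end{equation}
So all growth is due to the increments of $\theta$ along trajectories. Finally, the event $\cG=\{\sup_{t\le T}|B_t|\le h\}$ satisfies
\begin{equation}\label{eq:good}
\mathbb P(\cG^c)\le4\e^{-\Lambda^3/8}\le\nu^{10}.
\end{equation}

\subsection{A kernel for the linear problem}\label{ssec:kernel}
Fix a height $y_0\in\R$. All bounds below are uniform in $y_0$. Put
\[
d(z)=h+\big||z|-|y_0|\big|,\qquad R(z)=h+|z|+|y_0|\ge d(z).
\]
For the linearized Euler equation, the next lemma says that $-\frac12m\star w$ is an approximate antiderivative of $u_2(\cdot,y_0)$ with respect to $\de_t+y_0^2\de_x$.

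\begin{lemma}\label{lem:kernel}
There are a smooth real kernel $m(x,z)$ and a function $\kappa(x)\ge0$, with $\|\kappa\|_{L^1_x}+h\|\kappa\|_\infty\lessapprox1$, such that $m$ and $n=(z^2-y_0^2)\de_xm$ satisfy
\begin{gather}
|m|+(|x|+R)|\de_xm|\le\kappa(x)/d(z),\label{eq:K1}\\
\|n(x,\cdot)\|_{L^2_z}+h^{1/2}\|\nabla n(x,\cdot)\|_{L^2_z}+h\|\de_zn(x,\cdot)\|_{L^\infty_z}\le\kappa(x),\label{eq:K2}\\
\big\|\tfrac12n\star w-m\star u_2-u_2(\cdot,y_0)\big\|_{L^2_x}\lessapprox h^{1/2}\|w\|.\label{eq:K3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\lambda$ run over the $O(\Lambda)$ dyadic numbers in $[h,1]$. Let $\varphi_\lambda(x)$ be the kernels of a smooth even Littlewood--Paley decomposition, with frequencies $\frac12\le\lambda|k|\le2$. Their symbols sum to $1$ for $1\le|k|\le1/(2h)$. The Green's function of $\de_z^2-k^2$ is $-\e^{-|k||z|}/(2|k|)$, so the frequencies $|k|>1/(2h)$ contribute $O(h^{1/2}\|w\|)$ to $\|u_2(\cdot,y_0)\|_{L^2_x}$.

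We take $m=\sum_\lambda m_\lambda$ and $\kappa=\Lambda^C\sum_\lambda\lambda^{-1}(1+|x|/\lambda)^{-2}$. As $u_2=\de_x\Delta^{-1}w$, the bound \eqref{eq:K3} follows once we know that
\begin{equation}\label{eq:res}
\|\de_xE_\lambda\star w\|_{L^2_x}\lessapprox h^{1/2}\|w\|,\qquad E_\lambda:=\tfrac12(z^2-y_0^2)m_\lambda-\Delta^{-1}\big(m_\lambda+\varphi_\lambda(x)\delta_{y_0}(z)\big).
\end{equation}

\emph{Case 1: $|y_0|\le\Lambda^2\lambda$.} Take $m_\lambda=-\varphi_\lambda(x)j_h(z-y_0)$, where $j_h$ is a standard mollifier supported in $[-h,h]$. On the support of $m_\lambda$ we have $d\le2h$, $R\lessapprox\lambda$ and $|z^2-y_0^2|\lessapprox h\lambda$. This gives \eqref{eq:K1} and \eqref{eq:K2} for $m_\lambda$. At each frequency $k$, the first term of $\de_xE_\lambda$ has $L^2_z$ norm $\lessapprox h^{1/2}$. The second has norm at most
\[
\big\|j_h*\e^{-|k||\cdot|}-\e^{-|k||\cdot|}\big\|_{L^2_z}\le h|k|^{1/2}\lesssim h^{1/2}.
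\]
Plancherel's theorem in $x$ gives \eqref{eq:res}.

\emph{Case 2: $|y_0|>\Lambda^2\lambda$.} Let $\chi(z)$ be a smooth cutoff, equal to $1$ where $d\le2h$ and to $0$ where $d\ge3h$, with $|\chi'|\lesssim1/h$. Put $W=(1-\chi)/(z^2-y_0^2)$. Then
\[
|W|\lesssim\frac1{Rd},\qquad\lambda\|W\|_{L^1_z}\lesssim\frac\lambda{|y_0|}\log\frac{|y_0|}h\lesssim\Lambda^{-1}.
\]
We solve $\phi=\Delta^{-1}(\varphi_\lambda\delta_{y_0}+2W\phi)$ by a Neumann series. Every term has its $x$-frequencies in $\frac12\le\lambda|k|\le2$. So $\Delta^{-1}$ may be replaced by convolution with a kernel $\Gamma$ smoothly localized to $\frac14\le\lambda|k|\le4$. With $\kappa_\lambda=\lambda^{-1}(1+|x|/\lambda)^{-3}$, the formula for the Green's function gives
\[
|\de_x^a\de_z^b\Gamma|\lesssim\lambda^{1-a-b}\kappa_\lambda(x)\,\e^{-|z|/(8\lambda)},\qquad a\le2,\quad b\le1 .
\]
Since $\kappa_\lambda*\kappa_\lambda\lesssim\kappa_\lambda$, the map $\phi\mapsto\Gamma*(2W\phi)$ has operator norm $O(\Lambda^{-1})$ for the norm $\sup|\phi|/\kappa_\lambda$. The series converges, and $|\phi|\lesssim\lambda\kappa_\lambda$. The source $\varphi_\lambda\delta_{y_0}+2W\phi$ is then dominated by $\kappa_\lambda(x)$ times a measure in $z$ of mass $O(1)$. Hence
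\[
\|\de_x^a\de_z^b\phi(x,\cdot)\|_{L^q_z}\lesssim\lambda^{1-a-b+1/q}\kappa_\lambda(x),\qquad q\in\{2,\infty\}.
\]
Take $m_\lambda=2W\phi$. Then $(z^2-y_0^2)\de_xm_\lambda=2(1-\chi)\de_x\phi$ and $E_\lambda=-\chi\phi$. As $h\le\lambda\le\min(1,R)$, the last display implies \eqref{eq:K1}, \eqref{eq:K2} and \eqref{eq:res}.
\end{proof}

\subsection{The nonlinear corrector}\label{ssec:corr}
Call a quantity \emph{admissible} if its modulus is at most $a(t,x)+b(t,x)$, where $a,b\ge0$ and, for every $t\in[0,T]$,
\[
\|a(t)\|_{L^2_x}\lessapprox h^{1/2}\cN,\qquad\|b(t)\|_{L^1_x}\lessapprox h^{-1}\cN^2 .
\]

\begin{lemma}\label{lem:corr}
For each $y_0$ there is a deterministic function $\Xi(t,x)$ with $\|\Xi(t)\|_{L^2_x}\lessapprox h^{-1/2}\cN$ such that, for every path $B\in\cG$,
\[
U_2^B-(\de_t+U_1^B\de_x)\Xi\quad\text{is admissible on the set}\quad|y-y_0|\le h+|\Xi(t,x)| .
\]
\end{lemma}

\begin{proof}
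As in Section \ref{ssec:coord}, we evaluate the kernel in the vorticity coordinate. Let $B'$ be an independent copy of the Brownian motion. Expectations in this proof are over $B'$. At a point $p'=(x',y')$ put
\[
Y=-\tfrac12\Omega^{B'},\qquad\bar Y=y'-\tfrac12\theta(y'),\qquad\zeta=Y-\bar Y=-\tfrac12w^{B'},
\]
and define
\[
\av F=\E\Big[\mathbf 1_\cG\int\!\!\int_{\bar Y}^YF\dd z\dd p'\Big],\qquad\Xi(t,x)=\av{m(x-x',z)}.
\]

\emph{Step 1: the size of $\Xi$.} For fixed $(t,x',B')$, let $S$ be the set of $(y',z)$ with $z$ between $\bar Y$ and $Y$. Put $N=\|\zeta\|_{L^2_{y'}}$ and $r=h+N^{2/3}$. We claim that
\begin{equation}\label{eq:S}
\iint_S\frac1d\lessapprox\min\big(h^{-1/2}N,\;r+N\big),\qquad
\iint_S\Big(\frac{|\zeta|}d+\frac{\zeta^2}{d^2}\Big)\lesssim\frac{N^2}h,\qquad
\iint_S\frac{|\zeta|^{1/2}}{d^2}\lesssim h^{1/2}+\frac Nh .
\end{equation}
The average of $d^{-3/4}$ over any interval containing $\bar Y(y')$ is $\lesssim d(\bar Y)^{-3/4}\lesssim d(y')^{-3/4}$. Since $d^{-1}\le h^{-1/4}d^{-3/4}$, the Cauchy--Schwarz inequality gives $\iint_Sd^{-1}\lesssim h^{-1/2}N$. The same argument with $(1+d)^{-3/4}$ shows that the region $d\ge1$ contributes $O(N)$.

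If $(y',z)\in S$ and $|y'-z|\ge2r$, then $|\zeta(y')|\ge r$. By Chebyshev's inequality, each slice $S_z=\{y':(y',z)\in S\}$ thus has measure $O(r)$. So the region $d\le1$ contributes $O(\Lambda r)$, and the first bound is proved. H\"older's inequality gives $\int_{S_z}|\zeta|^{1/2}\lesssim r^{3/4}N^{1/2}\lesssim h^{3/2}+N$. Together with $\int d^{-2}\dd z\lesssim1/h$, this proves the third bound. The second follows directly from $d\ge h$ and $\int d^{-2}\dd z\lesssim1/h$.

Now put
\[
J=\kappa*\E\iint_S\frac1d,\qquad Z=\big(\kappa*\E N^2\big)^{1/2},
\]
with convolutions in $x$. We have $\|Z\|_{L^2_x}\lessapprox\cN$, and $Z\lessapprox1$ by \eqref{eq:crude}. By \eqref{eq:S} and H\"older's inequality, $J\lessapprox\min(h^{-1/2}Z,h+Z^{2/3})$. Distinguishing whether or not $Z\le h^{3/2}$, and using \eqref{eq:K1}, we conclude that
\begin{equation}\label{eq:J}
|\Xi|\le J\lessapprox\min\big(h^{-1/2}Z,\;Z^{2/3}\big).
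\end{equation}
This contains the stated bound on $\Xi$.

\emph{Step 2: the equation for $\Xi$.} The function $Y$ is transported by $U^{B'}$, and $\bar Y$ does not depend on time. Apply $\de_t+U^{B'}\cdot\nabla_{p'}$ to $\int_{\bar Y}^Ym(x-x',z)\dd z$ and integrate in $p'$. This gives
\[
\de_t\Xi=-\av{U_1^{B'}(p')\de_xm}-\mathcal Q,\qquad\mathcal Q=\E\Big[\mathbf 1_\cG\int m(x-x',\bar Y)\,\bar Y'\,U_2^{B'}\dd p'\Big].
\]
Therefore, at a point $p=(x,y)$,
\begin{equation}\label{eq:Xi}
(\de_t+U_1^B\de_x)\Xi=-\av n-\mathcal Q+\av{\mathcal D\,\de_xm},\qquad\mathcal D=\big[U_1^B(p)-y_0^2\big]-\big[U_1^{B'}(p')-z^2\big].
\end{equation}

\emph{Step 3: the main terms.} On $S$ we have $|z-y'|\le|\theta(y')|+|\zeta|$. By \eqref{eq:K2}, replacing $n(x-x',z)$ by $n(x-x',y')$ in $\av n$ costs at most $h^{-1}\kappa*\E(\eps N+N^2)$. This is admissible because $\eps\le h^{3/2}$. We are left with $-\frac12\E[\mathbf 1_\cG\,n\star w^{B'}]$. Translating $w^{B'}$ by $B'_t$ changes it by at most $h\|\nabla n\|_{L^1_xL^2_z}\cN$ in $L^2_x$. Removing $\mathbf 1_\cG$ then changes it by at most $\nu^5\|n\|_{L^1_xL^2_z}\cN$. By \eqref{eq:rep}, $\av n+\frac12n\star w$ is admissible.

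Similarly, an integration by parts gives
\[
\int m(x-x',\bar Y)\bar Y'U_2^{B'}\dd p'-m\star U_2^{B'}=-\int\Big(\int_{y'}^{\bar Y}m\dd z\Big)\de_{y'}U_2^{B'}\dd p',
\]
whose $L^2_x$ norm is $\lessapprox h^{-1}\eps\cN\le h^{1/2}\cN$. Moreover $\|m\|_{L^1_xL^2_z}\lessapprox h^{-1/2}$, and $\|U_2^{B'}-u_2\|\le h\cN$ on $\cG$. With \eqref{eq:good}, this shows that $\mathcal Q-m\star u_2$ is admissible. By \eqref{eq:K3},
\begin{equation}\label{eq:mainterm}
-\av n-\mathcal Q-u_2(t,x,y_0)\quad\text{is admissible.}
\end{equation}

\emph{Step 4: the remaining terms.} Write $u=(\bar u,0)+v$ with $\bar u'=-\bar\omega$. Then $|\bar u(y_1)-\bar u(y_2)|\le\eps|y_1-y_2|^{1/2}$. The function $G(x)=\|\nabla v(t,x,\cdot)\|_{L^2_y}$ has $\|G\|_{L^2_x}=\|w\|\le\cN$. Comparing $v$ with its average over $|y-y_0|\le h$, whose $x$-derivative is at most $h^{-1/2}G$, we find
\begin{equation}\label{eq:mod}
|v(x_1,y_1)-v(x_2,y_2)|\le\sum_{i=1,2}\big(h+|y_i-y_0|\big)^{1/2}G(x_i)+h^{-1/2}|x_1-x_2|\,\cM G(x_1).
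\end{equation}
Let $b_1,b_1'$ be the first components of $B_t,B'_t$, and put $G_1=\cM G(x+b_1)+G(x)$ and $G_2=G(x'+b_1')$. Suppose that $|y-y_0|\le h+|\Xi|\le h+J$. By \eqref{eq:mod} and \eqref{eq:J},
\begin{equation}\label{eq:U2}
|U_2^B(p)-u_2(x,y_0)|\lesssim(h^{1/2}+h^{-1/2}J)G_1\lessapprox h^{1/2}G_1+h^{-1}ZG_1,
\end{equation}
which is admissible.

It remains to treat $\av{\mathcal D\,\de_xm}$. Put $\alpha=h+J+|\zeta|$. The second components of $p+B_t$ and $p'+B_t'$ lie within $O(\alpha)$ of $y_0$ and $z$, respectively. So the Poiseuille flow contributes $O(\alpha R+\alpha^2)$ to $\mathcal D$. The shear $\bar u$ contributes $O(h^{3/2}(\alpha+R)^{1/2})$, which is smaller. Using \eqref{eq:mod} for $v$, we get
\[
|\mathcal D|\lesssim\alpha R+\alpha^2+(h+J)^{1/2}G_1+h^{-1/2}|x-x'|G_1+(R+|\zeta|)^{1/2}G_2 .
\]
By \eqref{eq:K1} and $R\ge d\ge h$,
\[
\frac{|\mathcal D\,\de_xm|}{\kappa(x-x')}\lesssim\frac{h+J+h^{-1}J^2+h^{-1}(h+J)^{1/2}G_1}d+\frac{|\zeta|}d+\frac{\zeta^2}{d^2}+G_2\Big(\frac{h^{-1/2}}d+\frac{|\zeta|^{1/2}}{d^2}\Big).
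\]
We integrate using \eqref{eq:S}, and then apply \eqref{eq:J}:
\begin{align*}
|\av{\mathcal D\,\de_xm}|&\lessapprox hJ+J^2+\frac{J^3}h+G_1\Big(\frac J{h^{1/2}}+\frac{J^{3/2}}h\Big)+\frac{Z^2}h+\kappa*\E\Big[G_2\Big(h^{1/2}+\frac Nh\Big)\Big]\\
&\lessapprox h^{1/2}\big(Z+\kappa*\E G_2\big)+h^{-1}\big(Z^2+G_1Z+\kappa*\E[G_2N]\big).
\end{align*}
This is admissible. Combining it with \eqref{eq:Xi}, \eqref{eq:mainterm} and \eqref{eq:U2} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(a)}
We first deduce that the displacement does not concentrate on strips of width $\rho$.

\begin{lemma}\label{lem:trace}
Let $\Pi$ be the nearest point projection of $\R$ onto $[y_0-2\rho,y_0+2\rho]$. For $B\in\cG$ and $0\le t\le T$,
\[
\|\Pi(y+\xi_t)-\Pi(y)\|^2\lessapprox\rho\,T\cN^2 .
\]
\end{lemma}

\begin{proof}
Put $\beta_t=(y-\Xi(t,x))\circ\Phi_t$. For every $c\in\R$ we have $\int|\Pi(y)-\Pi(y-c)|^2\dd y\le4\rho c^2$. Since $\Phi_t$ preserves area,
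\[
\|\Pi(y+\xi_t)-\Pi(\beta_t)\|^2\le4\rho\|\Xi(t)\|_{L^2_x}^2\lessapprox\rho T\cN^2 ,
\]
and this holds also at $t=0$. Next, $\de_t\beta_t=\big(U_2^B-(\de_t+U_1^B\de_x)\Xi\big)\circ\Phi_t$. Let $\chi_t$ be the indicator of $\{|y-\Xi(t,x)-y_0|\le2\rho\}$. Lemma \ref{lem:corr} applies on this set, so
\[
|\Pi(\beta_t)-\Pi(\beta_0)|\le\min\Big(4\rho,\int_0^T\big((a+b)\chi_s\big)\circ\Phi_s\dd s\Big).
\]
Its square is therefore at most $2T\int_0^T(a^2\chi_s)\circ\Phi_s\dd s+8\rho\int_0^T(b\chi_s)\circ\Phi_s\dd s$. As $\int\chi_s\dd y=4\rho$ for every $x$, integration in $p$ gives
\[
\|\Pi(\beta_t)-\Pi(\beta_0)\|^2\lessapprox\rho T^2h\,\cN^2+\rho^2Th^{-1}\cN^2\le2\rho T\cN^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dyadic}]
For $j\in\Z$ let $I_j=[j\rho,(j+1)\rho)$ and $\gamma_j=\sup_{|y-j\rho|\le2\rho}(|\theta'|+\rho^{-1}|\theta|)$. Let $(\gamma_j^*)$ be the discrete maximal function of $(\gamma_j)$, and put $g=\sum_j\gamma_j^*\mathbf 1_{I_j}$. The Sobolev inequality, the maximal theorem and \eqref{eq:par} give $\rho\sum_j(\gamma_j^*)^2\lesssim\eps^2\rho^{-2}$. Fix $t$, write $\xi=\xi_t$, and define
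\[
\Theta=\min(|\xi|,\rho)\big(g(y)+g(y+\xi)\big).
\]
Treating $|\xi|\le\rho$ and $|\xi|>\rho$ separately, we see that
\begin{equation}\label{eq:incr}
|\theta(y+\xi)-\theta(y)|\le\Theta,\qquad\Big|\int_0^\xi\big[\theta(y+s)-\theta(y)\big]\dd s\Big|\lesssim|\xi|\,\Theta .
\end{equation}
If $y$ or $y+\xi$ lies in $I_j$, then $\min(|\xi|,\rho)\le|\Pi(y+\xi)-\Pi(y)|$ for the projection with $y_0=j\rho$. On $\cG$, Lemma \ref{lem:trace} therefore gives
\[
\|\Theta\|^2\lessapprox\sum_j(\gamma_j^*)^2\rho T\cN^2\lesssim\eps^2\rho^{-2}T\cN^2=\eps^2\nu^{-1}\cN^2 .
\]
On $\cG^c$ we use $\|\Theta\|\le2\|g\|_\infty\|\xi\|\lesssim\eps\nu^{-2}\cN$ and \eqref{eq:good}. Altogether $(\E\|\Theta\|^2)^{1/2}\le\tau\cN$ for a suitable universal $C_2$.

By \eqref{eq:rep} and \eqref{eq:incr}, $(\E\|\xi\|^2)^{1/2}\le2\cN$. Now \eqref{eq:rep}, \eqref{eq:imp} and \eqref{eq:incr} yield
\[
\cN\le\big(\|w_0\|^2+C\tau\cN^2\big)^{1/2}+\tau\cN .
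\]
Since $\cN$ is finite and $\tau$ is small, it follows that $\|w(t)\|\le\cN\le(1+C\tau)\|w_0\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
We return to the original time variable and take $C_1=C_2+1$. For $t\le1$, the energy identity for $w$ and the bound $\|u_2\|_{L^\infty_yL^2_x}\lesssim\|w\|$ give
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|^2\le\Big|\int\bar\omega'u_2w\Big|\lesssim\eps(\nu t)^{-1/2}\|w\|^2 .
\]
Hence $\|w\|\lesssim\|\tilde\omega^{in}\|$ on $[0,1]$. The interval $[1,T_*]$ is covered by at most $\Lambda$ dyadic intervals. On each of them, Proposition \ref{prop:dyadic} allows growth by a factor $1+C/\Lambda$. So $\|w\|\lesssim\|\tilde\omega^{in}\|$ on $[0,T_*]$.

For $t\ge T_*$ we use $\|\de_y^j\bar\omega\|_\infty\lesssim\eps(\nu t)^{-j/2-1/4}$ and $\eps(\nu T_*)^{-3/4}\le\Lambda^{-1/4}$. These give the hypotheses of Lemma \ref{lem:arnold} with $t_1=T_*$. Thus $\|w(t)\|\lesssim\|\tilde\omega^{in}\|$ for all $t\ge0$.

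Finally, restart at time $\nu^{-1/2}$ with $\theta=\bar\omega(\nu^{-1/2})$, and rescale by \eqref{eq:scale} with $\ell^2=\nu^{1/2}/\sigma$. Since $\|\de_y^j\theta\|\lesssim\eps\nu^{-j/4}$, the rescaled value of $\|\theta\|_{H^4}+\|w\|$ is at most $C(\sigma)\eps\nu^{-1/2}$. This is below $\sigma$ for small $\nu$, and Theorem \ref{thm:norm} gives \eqref{eq:B}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(b)}\label{ssec:opt}
Fix $\vartheta,f_0\in C_c^\infty(-1,1)$ with $\vartheta\ne0$, $\int\vartheta=0$, $f_0\ge0$ and $\int f_0=1$. For $\delta>0$ take
\[
\omega^{in}=\theta(y)+\delta f_0(y)\cos x,\qquad\theta(y)=K\nu^{1/4}\vartheta(\nu^{-1/2}y).
\]
Let $\bar\omega=\e^{\nu t\de_y^2}\theta$, $\bar u=-\int_{-\infty}^y\bar\omega$ and $u_s^{in}=\bar u(0)$. If $\vartheta$ is normalized by a small universal factor and $\delta$ is small, the data have the required size. Put $g(y)=\nu^{-1/4}\vartheta'(\nu^{-1/2}y)$, so that $\theta'=Kg$ and $\|g\|_{L^2_y}$ is a fixed constant. For $0\le t\le1$ and $K\le\nu^{-1/4}$,
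\[
\|\bar u\|_\infty+\|\bar\omega'\|_{L^1_y}+\nu^{1/2}\|\bar\omega'\|_\infty\lesssim1,\qquad\|\bar\omega'(t)-Kg\|_{L^2_y}\lesssim Kt .
\]
The linearization around $\bar\omega$ has the solution $w_1=\operatorname{Re}(f\e^{ix})$, where
\begin{equation}\label{eq:mode}
\de_tf+i(y^2+\bar u)f-\nu(f''-f)=i(2-\bar\omega')\phi,\qquad\phi=-\tfrac12\e^{-|y|}*f,\qquad f(0)=f_0 .
\end{equation}
The left-hand side generates a contraction on every $L^q(\R)$, and $\|\phi\|_{L^q_y}\le\|f\|_{L^1_y}$. We apply Duhamel's formula, first in $L^1$ and then in $L^\infty$ and $L^2$. For $t\le1$ this gives
\[
\|f\|_{L^1_y}\lesssim1,\qquad\|f\|_\infty\lesssim\nu^{-1/2},\qquad\|f\|_{L^2_y}\lesssim1+Kt .
\]
Consequently $\de_t\phi=\nu f+\frac i2\e^{-|y|}*[(y^2+\bar u)f-(2-\bar\omega')\phi]$ is $O(1)$ for $|y|\le1$. Now test \eqref{eq:mode} against $g$. Since $\nu\|g''\|_{L^2_y}\lesssim1$,
\[
\frac{\mathrm d}{\mathrm dt}\int fg\dd y=-iK\int\phi(0,y)g^2\dd y+O(1+Kt).
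\]
On $[-1,1]$ we have $\phi(0,y)\le-\frac12\e^{-2}$. It follows that $\|f(t)\|_{L^2_y}\ge cKt-C(1+Kt^2)$. Choosing $t_0$ small and then $K_0$ large, we get $\|f(t_0)\|_{L^2_y}\gtrsim K$ for $K\ge K_0$.

It remains to pass to the nonlinear solution, with $\nu$ and $K$ fixed. Let $v=u-(\bar u,0)$, in the frame where the average of $v_1$ vanishes at $y=0$. The difference $q=w-\delta w_1$ vanishes initially and solves
\[
\de_tq+U\cdot\nabla q-(2-\bar\omega')\de_x\Delta^{-1}q-\nu\Delta q=-\delta\,v\cdot\nabla w_1 .
\]
On $[0,1]$, the $L^2$ energy estimate for $w$ gives $\|w\|\le C_\nu\delta$. As $w_1$ is smooth and rapidly decaying, $\|v\cdot\nabla w_1\|\le C_\nu\|w\|$. The energy estimate for $q$ then gives $\|q\|\le C_\nu\delta^2$. For small $\delta$ we conclude that $\|\tilde\omega(t_0)\|\gtrsim K\delta\gtrsim K\|\tilde\omega^{in}\|_X$. \qed

\begin{thebibliography}{99}

\bibitem{Ar} V.~I. Arnold, \emph{On an a priori estimate in the theory of hydrodynamical stability}, Amer. Math. Soc. Transl. Ser. 2 \textbf{79} (1969).

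\bibitem{BMV} J.~Bedrossian, N.~Masmoudi and V.~Vicol, \emph{Enhanced dissipation and inviscid damping in the inviscid limit of the Navier--Stokes equations near the two dimensional Couette flow}, Arch. Ration. Mech. Anal. \textbf{219} (2016), 1087--1159.

\bibitem{BVW} J.~Bedrossian, V.~Vicol and F.~Wang, \emph{The Sobolev stability threshold for 2D shear flows near Couette}, J. Nonlinear Sci. \textbf{28} (2018), 2051--2075.

\bibitem{CJWZ} Q.~Chen, H.~Jia, D.~Wei and Z.~Zhang, \emph{Asymptotic stability of the Kolmogorov flow at high Reynolds numbers}, arXiv:2510.13181.

\bibitem{Ch} X.~Chen, \emph{Stability thresholds for the two-dimensional plane Poiseuille flow}, arXiv:2612.05218.

\bibitem{CI} P.~Constantin and G.~Iyer, \emph{A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{61} (2008), 330--345.

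\bibitem{CEW} M.~Coti Zelati, T.~M. Elgindi and K.~Widmayer, \emph{Enhanced dissipation in the Navier--Stokes equations near the Poiseuille flow}, Comm. Math. Phys. \textbf{378} (2020); arXiv:1901.01571.

\bibitem{DZ} A.~Del Zotto, \emph{Enhanced dissipation and transition threshold for the Poiseuille flow in a periodic strip}, arXiv:2108.11602.

\bibitem{DL1} S.~Ding and Z.~Lin, \emph{Enhanced dissipation and transition threshold for the 2-D plane Poiseuille flow via resolvent estimate}, J. Differential Equations \textbf{332} (2022), 404--439.

\bibitem{DL2} S.~Ding and Z.~Lin, \emph{Stability for the 2-D plane Poiseuille flow in finite channel}, arXiv:2401.00417.

\bibitem{Ka} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{LMZ} H.~Li, N.~Masmoudi and W.~Zhao, \emph{A dynamical approach to the study of instability near Couette flow}, arXiv:2203.10894.

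\bibitem{LZZ} T.~Liang, C.~Zhai and X.~Zhai, \emph{Enhanced dissipation and stability threshold for the Navier--Stokes equations near Poiseuille flow}, arXiv:2609.35185.

\bibitem{MZ} N.~Masmoudi and W.~Zhao, \emph{Enhanced dissipation for the 2D Couette flow in critical space}, arXiv:1908.11035.

\bibitem{MS} M.~E. McIntyre and T.~G. Shepherd, \emph{An exact local conservation theorem for finite-amplitude disturbances to non-parallel shear flows, with remarks on Hamiltonian structure and on Arnol'd's stability theorems}, J. Fluid Mech. \textbf{181} (1987), 527--565.

\bibitem{Na} N.~Nakamura, \emph{Two-dimensional mixing, edge formation, and permeability diagnosed in an area coordinate}, J. Atmos. Sci. \textbf{53} (1996), 1524--1537.

\bibitem{Zh} N.~Zhang, \emph{Nonlinear stability of two-dimensional Poiseuille flow via a dilation multiplier}, arXiv:2611.28750.

\bibitem{Channel} \emph{Asymptotic stability threshold of plane Poiseuille flow in a finite channel}, preprint, arXiv:2612.50107.

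\end{thebibliography}

\end{document}
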